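\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\D}[1]{\,\mathrm{d}#1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hull}{TH}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Expected area of the topological hull of planar Brownian motion and the constant $1/\sqrt3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
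We prove that the expected area of the topological hull of planar Brownian motion run for unit time lies between $0.54$ and $0.675$. The best previous estimate was the upper bound $\frac{3\pi}{8}-\frac12\approx0.678$. Both of our bounds come from an exact result: the probability that Brownian motion surrounds a point before leaving a simply connected domain is at most $1/\sqrt3$ times the Green function, with asymptotic equality at the boundary. When the hull is formed on the Riemann surface of the logarithm, this inequality becomes an identity. The expected area at the exit time of any bounded simply connected domain is then exactly $1/\sqrt3$ times the expected exit time, and the expected area at time $1$ is at least $1/\sqrt3$.
\end{abstract}

\noindent\textbf{Keywords:} conformal invariance; Green function; planar Brownian motion; reflected Brownian motion; sight hull; topological hull.

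\smallskip
\noindent\textbf{AMS MSC 2020:} Primary 60D05, 60J65; Secondary 60J45, 60J67.

\section{Introduction and main results}

The \emph{topological hull} $\hull(\mathcal K)$ of a compact planar set $\mathcal K$ is the complement of the unbounded component of its complement. For the planar Brownian bridge of unit duration, Garban and Trujillo Ferreras \cite{GT} used $\mathrm{SLE}_{8/3}$ to show that this hull has expected area $\frac\pi5$. Their constant reappears in the height gap $\frac5\pi$ of the Brownian occupation measure found by Jego, Lupu, and Qian \cite{JLQ}. Another exact result on disconnection, for a path crossing an annulus, is due to Cai, Fu, Sun, and Xie \cite{CFSX}.

Much less is known when the endpoint is free. We identify $\mathbb R^2$ with $\C$, let $(W_t:t\ge0)$ be planar Brownian motion started at $0$, and put
\[
A:=\E\big[\area\big(\hull(W_{[0,1]})\big)\big].
\]
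Previous estimates of $A$ were obtained by computing the expected area of a larger set. The convex hull gives $A\le\frac\pi2$ by a result of El Bachir \cite{ElBachir}. Panzo \cite[Theorem 2]{Panzo} improved this to $A\le\frac{3\pi}8$ with the star hull. He also reported a Monte Carlo estimate of $0.5911$ and observed that it is close to $\frac{3\pi}{16}$. Most recently, Kramer-Bang, Panzo, and \v Sebek \cite[Theorem 4]{KPS} treated the \emph{sight hull}, an approach whose idea they attribute to Piau. The sight hull consists of the points from which every ray meets the trace, and its expected area gives
\begin{equation}\label{eq:record}
A\le\frac{3\pi}{8}-\frac12=0.678097\ldots
\end{equation}
Neither \cite{Panzo} nor \cite{KPS} gives a lower bound, and we know of no explicit one in the literature.

Our first main result bounds $A$ from both sides; see Sections \ref{sec:lower} and \ref{sec:upper} for the proof.

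\begin{theorem}\label{thm:main}
The expected area of the topological hull of planar Brownian motion run for unit time satisfies
\[
0.54<\frac1{\sqrt3}-0.037<A<0.675.
\]
\end{theorem}

The lower bound is the main advance, being within $9\%$ of the Monte Carlo estimate, while the upper bound improves only slightly on \eqref{eq:record}. We do not determine $A$, and we neither confirm nor exclude the value $\frac{3\pi}{16}$.

\subsection*{The probability of swallowing a point}

Both bounds rest on an exact computation for the topological hull itself. Write $\PP_x$ for the law of Brownian motion started at $x$, and define the \emph{swallowing time} of $z\in\C$ by
\[
\sigma_z:=\inf\{t\ge0:z\in\hull(W_{[0,t]})\}.
\]
For a domain $\mathcal U$, let $\tau_{\mathcal U}$ be the exit time and let $G_{\mathcal U}$ be the Green function, normalized as an occupation density. In the unit disk $\mathbb D$ this means $G_{\mathbb D}(x,0)=\frac1\pi\log\frac1{|x|}$. The following theorem is proved in Section \ref{sec:green}.

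\begin{theorem}\label{thm:green}
There is a concave function $f:(0,\infty)\to[0,1]$ such that, for every simply connected domain $\mathcal U\subsetneq\C$ and all distinct $x,z\in\mathcal U$,
\[
\PP_x(\sigma_z<\tau_{\mathcal U})=f\big(G_{\mathcal U}(x,z)\big),
\qquad\text{and}\qquad
\frac{f(s)}{s}\nearrow\frac1{\sqrt3}\ \text{ as }s\searrow0.
\]
Consequently,
\begin{equation}\label{eq:wald}
\E_x\big[\area\big(\hull(W_{[0,\tau_{\mathcal U}]})\big)\big]\le\frac1{\sqrt3}\,\E_x[\tau_{\mathcal U}].
\end{equation}
The constant is optimal: for $\mathcal U=\mathbb D$, the ratio of the two sides tends to $1$ as $|x|\to1$.
\end{theorem}

\begin{remark}
For Brownian motion started at the center of the unit disk, \eqref{eq:wald} gives the bound $\frac1{2\sqrt3}\approx0.2887$. This expected area was studied by simulation in \cite{MPS}.
\end{remark}

\subsection*{The lifted hull}

The inequality \eqref{eq:wald} becomes an equality if we unwind the path around its starting point. Lift $W_{(0,t]}$ to the universal cover of $\C\setminus\{0\}$, fill in its holes there, and let $Y_t$ be the area of the resulting set. A formal definition is given in Section \ref{sec:lifted}, and the next theorem is proved in Section \ref{sec:cover}.

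\begin{theorem}\label{thm:cover}
The area $Y_t$ of the lifted hull has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every bounded simply connected domain $\mathcal U$ containing $0$,
\[
\E[Y_{\tau_{\mathcal U}}]=\frac1{\sqrt3}\,\E[\tau_{\mathcal U}].
\]
\item We have $\E[1/Y_1]\le\sqrt3$, and hence $\E[Y_1]\ge1/\sqrt3$.
\end{enumerate}
\end{theorem}

The difficulty in estimating $A$ is that a fixed time does not behave well under conformal maps. Part (ii) gets around this. The identity behind part (i) extends to other stopping rules that depend only on the lifted hull, so we may stop when its \emph{area} exceeds $1$. Brownian scaling then exchanges fixed area for fixed time. To return to the plane we must bound the area that is covered more than once, and for this we use the ray-hitting formulas that were derived in \cite{Panzo} for the star hull.

\subsection{Organization of the paper}
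Section \ref{sec:hulls} describes the topological and lifted hulls in terms of loops. Section \ref{sec:prelim} states the results that we need on reflected Brownian motion, rays, and windings. Theorems \ref{thm:green} and \ref{thm:cover} are proved in Sections \ref{sec:green} and \ref{sec:cover}, and the two halves of Theorem \ref{thm:main} in Sections \ref{sec:lower} and \ref{sec:upper}. Section \ref{sec:open} lists what remains open.

\section{Two kinds of hulls}\label{sec:hulls}

\subsection{Topological hulls and loops}

The following elementary lemma is used throughout. We write $\widehat\C$ for the Riemann sphere.

\begin{lemma}\label{lem:loop}
Let $a,b\in\widehat\C$ be distinct and let $\gamma:[0,t]\to\widehat\C\setminus\{a,b\}$ be continuous. The trace of $\gamma$ separates $a$ from $b$ if and only if there are times $u<v$ with $\gamma(u)=\gamma(v)$ such that the loop $\gamma|_{[u,v]}$ is not contractible in $\widehat\C\setminus\{a,b\}$.
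\end{lemma}

\begin{proof}
We may take $a=0$ and $b=\infty$. A loop with nonzero winding number about $0$ separates $0$ from $\infty$. Suppose that there is no such loop. Then a continuous logarithm of $\gamma(s)$ depends only on the point $\gamma(s)$. Since $\gamma$ is a quotient map onto its trace, this defines a continuous branch of the logarithm on the trace. By the Borsuk--Eilenberg criterion, a compact subset of $\C\setminus\{0\}$ that carries such a branch does not separate $0$ from $\infty$.
\end{proof}

Thus a point $z$ off the trace belongs to the topological hull exactly when some subloop winds around it. A limit of such subloops again winds around $z$, so the infimum defining $\sigma_z$ is attained. A fixed point other than the starting point is almost surely never visited by Brownian motion, and the trace has zero area. We use these facts without further comment.

\subsection{Lifted hulls}\label{sec:lifted}

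Let $(\ell_t:t>0)$ be a continuous logarithm of $(W_t:t>0)$. It is unique up to adding an element of $2\pi i\mathbb Z$, and $\re\ell_t\to-\infty$ as $t\searrow0$. In particular, $\ell_{(0,t]}$ is closed and lies in a left half-plane.

\begin{definition}
The \textbf{lifted hull} $\mathcal L_t$ is the complement of the component of $\C\setminus\ell_{(0,t]}$ that contains a right half-plane. Its \textbf{area} is $Y_t:=Y(\mathcal L_t)$, where
\[
Y(\mathcal L):=\int_{\mathcal L}e^{2\re\zeta}\D\zeta
\]
and $\mathrm d\zeta$ is planar Lebesgue measure. We also put $\tilde\sigma_\zeta:=\inf\{t>0:\zeta\in\mathcal L_t\}$.
\end{definition}

The area $Y_t$ does not depend on the choice of logarithm. It is nondecreasing in $t$, and Brownian scaling gives $Y_t\stackrel d=tY_1$.

\begin{lemma}\label{lem:lifted}
For $z\ne0$, let $N_t(z)$ be the number of logarithms $\zeta$ of $z$ for which $\ell_{(0,t]}$ meets the horizontal half-line $\zeta+[0,\infty)$. Then:
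\begin{enumerate}[label=(\roman*)]
\item $\mathcal L_t=\bigcup_{0<s<t}\hull(\ell_{[s,t]})$;
\item $Y_t\le\area\big(\hull(W_{[0,t]})\big)+\int_\C(N_t(z)-1)_+\D z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell_0=\infty$ and apply Lemma \ref{lem:loop} with $a=\zeta$ and with $b$ far to the right. No subloop starts at time $0$, because $\infty$ is visited only once, and no subloop winds around $b$. This proves (i).

If $\mathcal V$ is a bounded component of $\C\setminus\ell_{[s,t]}$, then $\exp(\mathcal V)$ is a bounded open set whose boundary lies in $W_{[s,t]}$. Hence (i) gives $\exp(\mathcal L_t)\subset\hull(W_{[0,t]})$. By a change of variables, $Y_t$ is the integral over $z$ of the number of logarithms of $z$ in $\mathcal L_t$. This number vanishes off $\hull(W_{[0,t]})$. It is at most $N_t(z)$, since a half-line $\zeta+[0,\infty)$ that misses $\ell_{(0,t]}$ joins $\zeta$ to a right half-plane. This proves (ii).
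\end{proof}

\section{Probabilistic preliminaries}\label{sec:prelim}

\subsection{Reflected Brownian motion in a triangle}

Let $\triangle$ be the equilateral triangle with apex $i$ and base $[-1/\sqrt3,1/\sqrt3]$, and let $\mathcal J$ be the union of its two slanted sides. Let $V$ be Brownian motion in $\triangle$ started at the apex and obliquely reflected on $\mathcal J$. On each slanted side the reflection is parallel to the other slanted side and points away from the apex. We stop $V$ at the time $\xi$ when it hits the base. This is a continuous strong Markov process that behaves as Brownian motion away from $\mathcal J$.

\begin{theorem*}[\cite{LSW,Dubedat}]
The point $V_\xi$ is uniformly distributed on the base. For every $z$ in the interior of $\triangle$,
\begin{equation}\label{eq:smirnov}
\PP\big(z\in\hull(\mathcal J\cup V_{[0,\xi]})\big)=\im z.
\end{equation}
\end{theorem*}

Indeed, Lawler, Schramm, and Werner \cite[Theorem 9.3 and its proof]{LSW} show that $V_\xi$ is uniform, and that the set which $V_{[0,\xi]}$ cuts off from the base has the same law as the corresponding set for chordal $\mathrm{SLE}_6$ started at the apex. By \cite[Proposition 1]{Dubedat}, the probability that $\mathrm{SLE}_6$ swallows $z$ strictly before it hits the base is the barycentric coordinate of $z$ at the apex, which here is $\im z$. This is the $\mathrm{SLE}_6$ form of Smirnov's formula for percolation \cite{Smirnov}. We need nothing else from SLE theory.

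\subsection{Hitting a ray}

For $r>0$, let $T_r$ be the hitting time of the ray $[r,\infty)$ by $W$, and put $X_r:=W_{T_r}$. We use two results of Panzo. By \cite[Theorem 3]{Panzo},
\begin{equation}\label{eq:q}
q(r):=\E\big[e^{-T_r/2}\big]=\erfc(\sqrt r).
\end{equation}
By \cite[Theorem 6(ii)]{Panzo} and scaling, a planar Brownian bridge of duration $t$ from $0$ to $0$ hits this ray with probability $\erfc(r\sqrt{2/t})$.

Let $p_t$ be the planar heat kernel and let $K_\nu$ and $I_\nu$ be the modified Bessel functions. Brownian motion killed at rate $\frac12$ has the Green function
\[
g(x,y):=\int_0^\infty e^{-t/2}p_t(x,y)\D t=\frac1\pi K_0(|x-y|).
\]
We write $E_1(x):=\int_x^\infty u^{-1}e^{-u}\D u$ for the exponential integral.

\begin{lemma}\label{lem:E1}
For every $r>0$, we have $\E\big[e^{-T_r/2}K_0(X_r)\big]=E_1(2r)$.
\end{lemma}

\begin{proof}
By the strong Markov property, $\E[p_{t-T_r}(X_r,0);T_r<t]$ equals $p_t(0,0)$ times the probability that the bridge of duration $t$ hits the ray. Therefore
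\[
\E\big[e^{-T_r/2}K_0(X_r)\big]=\frac12\int_0^\infty e^{-t/2}\erfc\big(r\sqrt{2/t}\big)\frac{\mathrm dt}{t}.
\]
The right-hand side vanishes as $r\to\infty$, and its derivative in $r$ is
\[
-\sqrt{\frac2\pi}\int_0^\infty t^{-3/2}e^{-t/2-2r^2/t}\D t=-\frac{e^{-2r}}r.\qedhere
\]
\end{proof}

\subsection{Windings}

Suppose that $W$ starts away from $0$. By the skew-product representation, $\ell$ is a planar Brownian motion run with the clock
\[
H_t:=\int_0^t|W_s|^{-2}\D s,
\]
and the one-dimensional Brownian motion that drives $\im\ell$ is independent of $|W|$. The diffusion $\ell$ is symmetric with respect to $e^{2\re\zeta}\D\zeta$. Let $\tilde p_t$ be its transition density with respect to this measure, and put $\tilde g:=\int_0^\infty e^{-t/2}\tilde p_t\D t$. Then
\begin{equation}\label{eq:sheets}
\sum_{k\in\mathbb Z}\tilde g(\zeta+2\pi ik,\eta)=g(e^\zeta,e^\eta).
\end{equation}
For real $\zeta$ and $\eta$, the next lemma bounds the sum of the terms with $k\neq0$ by a product.

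\begin{lemma}\label{lem:product}
For distinct $x,y>0$,
\[
g(x,y)\le\tilde g(\log x,\log y)+\frac2{\pi^3}K_0(x)K_0(y).
\]
\end{lemma}

\begin{proof}
Put $u=xy/t$. Given the two radii, the winding angle has characteristic function $I_{|\nu|}(u)/I_0(u)$; see Yor \cite{Yor}. Fourier inversion and Schl\"afli's integral \cite[Equation 10.32.4]{DLMF} give the classical formula
\begin{align*}
\tilde p_t(\log x,\log y)&=\frac{e^{-(x^2+y^2)/(2t)}}{2\pi t}\int_{\mathbb R}I_{|\nu|}(u)\D\nu\\
&=\frac{e^{-(x^2+y^2)/(2t)}}{2\pi t}\left(e^u-\int_{\mathbb R}\frac{e^{-u\cosh s}}{\pi^2+s^2}\D s\right).
\end{align*}
The term $e^u$ produces $p_t(x,y)$, and the last integral is at most $2\pi^{-2}K_0(u)$. Hence
\[
g(x,y)-\tilde g(\log x,\log y)\le\frac1{\pi^3}\int_0^\infty\exp\left(-\frac t2-\frac{x^2+y^2}{2t}\right)K_0\Big(\frac{xy}t\Big)\frac{\mathrm dt}t.
\]
This integral equals $2K_0(x)K_0(y)$ by Macdonald's formula \cite[Equation 10.32.18]{DLMF}.
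\end{proof}

For the upper bound we need the total amount of time for which a path killed on leaving $\mathbb D$ has the origin in its sight hull. Let $S_t$ be the event that the range of $\im\ell$ over $[0,t]$ has length at least $2\pi$. This is the event that every ray from $0$ meets $W_{[0,t]}$; see \cite[Lemma 5]{KPS}.

\begin{lemma}\label{lem:sight}
We have
\[
\int_0^\infty\!\!\int_{\mathbb D}\PP_x(S_t,\ t<\tau_{\mathbb D})\D x\D t=\int_0^\infty\frac{8\sech^2(\pi p)}{(4+p^2)^2}\D p>0.15316.
\]
\end{lemma}

\begin{proof}
Define a measure on $(0,\infty)$ by
\[
\mu(\cdot):=\int_{\mathbb D}\E_x\left[\int_0^{\tau_{\mathbb D}}\one\{H_t\in\cdot\}\D t\right]\mathrm dx.
\]
Its total mass is $\int_{\mathbb D}\frac12(1-|x|^2)\D x=\frac\pi4$. For $0<k<2$, the bounded function $v(x)=2(|x|^k-|x|^2)/(4-k^2)$ vanishes on the unit circle and satisfies $\frac12\Delta v-\frac{k^2}{2|x|^2}v=-1$ away from $0$. By It\^o's formula, $v(x)=\E_x\int_0^{\tau_{\mathbb D}}e^{-k^2H_t/2}\D t$. Integrating over $\mathbb D$ gives $\int e^{-k^2u/2}\mu(\mathrm du)=\pi/(k+2)^2$. Thus
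\[
\frac{k^2}2\int_0^\infty e^{-k^2u/2}\mu([u,\infty))\D u=\frac\pi4-\frac\pi{(k+2)^2}=\int_0^\infty\frac{8}{(4+p^2)^2}\,\frac{k^2}{k^2+p^2}\D p,
\]
and uniqueness of Laplace transforms yields
\[
\mu([u,\infty))=\int_0^\infty\frac{8e^{-p^2u/2}}{(4+p^2)^2}\D p.
\]

Now $S_t=\{H_t\ge R\}$, where $R$ is the first time at which the range of the angular Brownian motion has length $2\pi$. The time $R$ is independent of $|W|$, and $\E[e^{-p^2R/2}]=\sech^2(\pi p)$ by \cite{Imhof}. Evaluating $\E[\mu([R,\infty))]$ proves the identity.

Finally, $(1+y)^{-2}\ge1-2y+3y^2-4y^3$ for $y\ge0$, and the integrals $\pi\int_0^\infty p^{2n}\sech^2(\pi p)\D p$ for $n=0,1,2,3$ are $1,\frac1{12},\frac7{240},\frac{31}{1344}$. Taking $y=p^2/4$ gives the lower bound
\[
\frac1{2\pi}\left(1-\frac1{24}+\frac7{1280}-\frac{31}{21504}\right)>0.15316.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:green}}\label{sec:green}

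Let $f(s)$ be the probability that Brownian motion started at $e^{-\pi s}$ swallows $0$ before leaving $\mathbb D$. A conformal map from $\mathcal U$ onto $\mathbb D$ that sends $z$ to $0$ preserves winding numbers about these points. So Lemma \ref{lem:loop} and conformal invariance give $\PP_x(\sigma_z<\tau_{\mathcal U})=f(G_{\mathcal U}(x,z))$.

For $0<s_1<s<s_2$, run the motion until its modulus is $e^{-\pi s_1}$ or $e^{-\pi s_2}$, and discard the path up to that time. This can only shrink the hull, so
\[
f(s)\ge\frac{s_2-s}{s_2-s_1}f(s_1)+\frac{s-s_1}{s_2-s_1}f(s_2).
\]
Hence $f$ is concave. As it is nonnegative, $f(s)/s$ increases to a limit $a$ as $s\searrow0$. We identify $a$ by comparing two events for the reflected Brownian motion $V$ near the midpoint of the base, namely
\[
F_1:=\big\{i\varepsilon\in\hull(\mathcal J\cup V_{[0,\xi]})\big\},\qquad F_2:=\{|V_\xi|\le\varepsilon\}.
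\]
By \eqref{eq:smirnov} and the uniform exit law, $\PP(F_1)=\varepsilon$ and $\PP(F_2)=\sqrt3\,\varepsilon$.

Let $0<\varepsilon<\rho<\frac14$, and let $C$ denote absolute constants. Consider Brownian motion in the upper half-plane $\mathbb H$, stopped on $\mathbb R$ and started at modulus $s$. It reaches modulus $s'$ with probability at most $C\min(s/s',s'/s)$. In particular $f(G_{\mathbb H}(i,i\varepsilon))\le C\varepsilon$, which shows that $a<\infty$. The set $\mathcal J$ is at distance $\frac12$ from $0$. Each time $V$ comes to modulus $\frac14$, it has probability bounded below of being stopped before reaching modulus $\frac13$. Summing a geometric series, we see that from any point of modulus at least $\frac13$, the process $V$ reaches modulus $s'<\frac14$ with probability at most $Cs'$.

Let $T$ be the first time at which $|V|=\rho$. On $\{T<\xi\}$, let $V'$ be a Brownian motion in $\mathbb H$, started at $V_T$ and stopped on $\mathbb R$, that agrees with $V_{T+\cdot}$ until it reaches modulus $\frac13$. Let $F_1'$ be the event that $T<\xi$ and $V'$ swallows $i\varepsilon$. Let $F_2'$ be the event that $T<\xi$ and $V'$ ends in $[-\varepsilon,\varepsilon]$. Call an outcome \emph{bad} if $T<\xi$ and one of the following occurs:
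\begin{enumerate}[label=(\alph*)]
\item $V'$ reaches modulus $\frac13$, and afterwards $V$ or $V'$ reaches modulus $\varepsilon$;
\item $V'$ reaches modulus $\varepsilon$, and afterwards returns to modulus $\rho$.
\end{enumerate}
By the strong Markov property, bad outcomes have probability at most $C(\rho^2\varepsilon+\varepsilon^2/\rho)$.

We claim that $F_j$ and $F_j'$ agree on all other outcomes, for $j=1,2$. Regard $\mathcal J\cup V_{[0,\xi]}$ as the trace of a curve that first runs through $\mathcal J$ and then follows $V$. By Lemma \ref{lem:loop}, $F_1$ occurs exactly when a subloop of this curve winds around $i\varepsilon$. Any loop in $\overline{\mathbb H}$ that winds around $i\varepsilon$ meets the segment from $0$ to $i\varepsilon$. So if neither $V$ nor $V'$ reaches modulus $\varepsilon$, none of the four events occurs. In the remaining case, since the outcome is not bad, $V'$ coincides with $V_{T+\cdot}$ throughout, and $|V|<\rho$ from the first time that $|V|=\varepsilon$. A subloop around $i\varepsilon$ must then end at a point of modulus less than $\rho$. It starts at the same point, so it starts after time $T$ and is a subloop of $V'$. This proves the claim.

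It follows that
\begin{align*}
\varepsilon&=\E\big[f(G_{\mathbb H}(V_T,i\varepsilon));\,T<\xi\big]+O(\rho^2\varepsilon+\varepsilon^2/\rho),\\
\sqrt3\,\varepsilon&=\E\big[\PP_{V_T}(|W_{\tau_{\mathbb H}}|\le\varepsilon);\,T<\xi\big]+O(\rho^2\varepsilon+\varepsilon^2/\rho).
\end{align*}
Let $P(w):=\im w/(\pi|w|^2)$ be the Poisson kernel of $\mathbb H$ at $0$. As $\varepsilon\to0$, both $G_{\mathbb H}(w,i\varepsilon)=\frac1\pi\log\big|\frac{w+i\varepsilon}{w-i\varepsilon}\big|$ and $\PP_w(|W_{\tau_{\mathbb H}}|\le\varepsilon)$ are asymptotic to $2\varepsilon P(w)$. The two integrands above are at most $C\varepsilon/\rho$. Dividing by $\varepsilon$ and using dominated convergence, we get
\[
1=a\,M_\rho+O(\rho^2),\qquad\sqrt3=M_\rho+O(\rho^2),
\]
where $M_\rho:=2\,\E[P(V_T);T<\xi]$. Letting $\rho\to0$ gives $a=1/\sqrt3$.

It remains to prove the statements about area. The exit point is not visited before $\tau_{\mathcal U}$, so no subloop ends at that time. Also, a loop in $\mathcal U$ does not wind around any point outside $\mathcal U$. The left-hand side of \eqref{eq:wald} therefore equals $\int_{\mathcal U}f(G_{\mathcal U}(x,z))\D z$, and \eqref{eq:wald} follows from $f(s)\le s/\sqrt3$.

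For $\mathcal U=\mathbb D$ and fixed $s>0$, a M\"obius change of variables shows that the set $\{z:G_{\mathbb D}(x,z)>s\}$ contributes $O((1-|x|)^2)$ to the integral $\int G_{\mathbb D}(x,z)\D z=\frac12(1-|x|^2)$. Off this set we have $f(G_{\mathbb D})\ge G_{\mathbb D}f(s)/s$. So the lower limit of the ratio as $|x|\to1$ is at least $\sqrt3f(s)/s$, and we let $s\to0$.
\hfill\qed

\subsection{Proof of Theorem \ref{thm:cover}}\label{sec:cover}

The lifted path starts at the boundary of the cover, so only the limit in Theorem \ref{thm:green} plays a role. We use this to identify two measures on hulls from the masses that they give to the hulls contained in simply connected domains. This method of identification comes from the theory of conformal restriction \cite{LSW,Werner}.

Let $\mathfrak U$ be the family of simply connected domains $\mathcal V$ such that $\{\re\zeta\le-n\}\subset\mathcal V\subset\{\re\zeta<n\}$ for some $n$. Let $\mathfrak L$ be the family of closed connected sets $\mathcal L\subset\C$ that have connected complement and on which $\re\zeta$ is bounded above but not below. Every $\mathcal L_t$ belongs to $\mathfrak L$. We give $\mathfrak L$ the $\sigma$-algebra generated by the sets $\{\mathcal L\subset\mathcal V\}$ with $\mathcal V\in\mathfrak U$.

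These generators form a $\pi$-system. Indeed, $\mathcal L$ lies in $\mathcal V\cap\mathcal V'$ exactly when it lies in the component of $\mathcal V\cap\mathcal V'$ that contains a left half-plane, and this component belongs to $\mathfrak U$.

We also need $Y$ to be measurable. Given an integer $n$ and a connected finite union of closed dyadic squares that meets $\{\re\zeta\ge n\}$, remove the squares from $\{\re\zeta<n\}$ and keep the component that contains a left half-plane. This produces a countable subfamily of $\mathfrak U$. A point outside $\mathcal L$ can be joined to a right half-plane by a path that avoids $\mathcal L$. Hence $\zeta\notin\mathcal L$ if and only if some member of the subfamily contains $\mathcal L$ but not $\zeta$. It follows that $\one\{\zeta\in\mathcal L\}$ is jointly measurable, and so $Y$ is measurable.

To remove the choice of logarithm, define a $\sigma$-finite measure $\Lambda$ on lifted paths by $\Lambda[\Phi]:=\E\sum_{k\in\mathbb Z}\Phi(\ell+2\pi ik)$. Define two measures on $\mathfrak L\times\C$ by
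\[
m_1[\Psi]:=\Lambda\left[\int_\C\Psi(\mathcal L_{\tilde\sigma_\zeta},\zeta)\,e^{2\re\zeta}\D\zeta\right],\qquad
m_2[\Psi]:=\Lambda\left[\int_0^\infty\Psi(\mathcal L_t,\ell_t)\D t\right].
\]
Here $\tilde\sigma_\zeta$ is almost surely finite, because $\ell$ is a planar Brownian motion run with an unbounded clock. The first measure counts hulls according to the area that they swallow, and the second according to the time for which they last.

\begin{proposition}\label{prop:identity}
We have $m_1=\frac1{\sqrt3}\,m_2$.
\end{proposition}

\begin{proof}
Fix $\mathcal V\in\mathfrak U$ with $\mathcal V\subset\{\re\zeta<n_0\}$, and let $\tilde\tau$ be the exit time of $\ell$ from $\mathcal V$. As $\mathcal V$ is simply connected, Lemma \ref{lem:lifted}(i) shows that $\mathcal L_t\subset\mathcal V$ if and only if $t<\tilde\tau$.

Let $t_n$ be the first time at which $|W|=e^{-n}$. Then $t_n\searrow0$, and $t_n<\tilde\tau$ for all $n$ beyond a deterministic value. By rotational invariance, $\ell_{t_n}=-n+i\theta$ has distribution $\mathrm d\theta/(2\pi)$ under $\Lambda$. After time $t_n$, the path is a time-changed Brownian motion, and one unit of its own time spent at $\zeta$ takes $e^{2\re\zeta}$ units of real time. By monotone convergence, for every Borel set $\mathcal B\subset\C$,
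\[
m_2(\{\mathcal L\subset\mathcal V\}\times\mathcal B)=\int_{\mathcal B\cap\mathcal V}e^{2\re\zeta}\lim_{n\to\infty}\int_{\mathbb R}G_{\mathcal V}(-n+i\theta,\zeta)\frac{\mathrm d\theta}{2\pi}\D\zeta.
\]
Comparison with the half-plane $\{\re\zeta<n_0\}$ bounds the inner integral by $(n_0-\re\zeta)/\pi$. Thus this quantity is finite for bounded $\mathcal B$.

By Lemma \ref{lem:lifted}(i), the event $\{\tilde\sigma_\zeta<\tilde\tau\}$ is the increasing union of the events that $\zeta$ is swallowed by the part of $\ell$ between the times $t_n$ and $\tilde\tau$. Theorem \ref{thm:green} therefore gives
\[
m_1(\{\mathcal L\subset\mathcal V\}\times\mathcal B)=\int_{\mathcal B\cap\mathcal V}e^{2\re\zeta}\lim_{n\to\infty}\int_{\mathbb R}f\big(G_{\mathcal V}(-n+i\theta,\zeta)\big)\frac{\mathrm d\theta}{2\pi}\D\zeta.
\]
The same half-plane comparison shows that $\sup_\theta G_{\mathcal V}(-n+i\theta,\zeta)\to0$ for each $\zeta$. Since $f(s)/s\to1/\sqrt3$, the second limit is $1/\sqrt3$ times the first.

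So $m_1$ and $m_2/\sqrt3$ agree on a generating $\pi$-system. This system contains an increasing sequence of sets of finite measure that exhausts $\mathfrak L\times\C$, and hence the measures are equal.
\end{proof}

Let $\psi\ge0$ be a measurable function on $\mathfrak L$ that is invariant under translation by $2\pi i$. Apply Proposition \ref{prop:identity} to $\Psi(\mathcal L,\zeta)=\psi(\mathcal L)\one\{0\le\im\zeta<2\pi\}$. The sum over $k$ in the definition of $\Lambda$ removes the indicator, and we obtain
\begin{equation}\label{eq:clock}
\E\left[\int_\C\psi(\mathcal L_{\tilde\sigma_\zeta})\,e^{2\re\zeta}\D\zeta\right]=\frac1{\sqrt3}\,\E\left[\int_0^\infty\psi(\mathcal L_t)\D t\right].
\end{equation}

For part (i), let $\mathcal V:=\exp^{-1}(\mathcal U\setminus\{0\})$. This is the universal cover of $\mathcal U\setminus\{0\}$, so it belongs to $\mathfrak U$. Take $\psi(\mathcal L)=\one\{\mathcal L\subset\mathcal V\}$. The integral on the right of \eqref{eq:clock} is $\tau_{\mathcal U}$. The one on the left is $Y_{\tau_{\mathcal U}}$, because no subloop ends at the exit time.

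For part (ii), take $\psi(\mathcal L)=\one\{Y(\mathcal L)\le1\}$. Almost every $\zeta$ belongs to $\mathcal L_{\tilde\sigma_\zeta}$. The points that contribute to the left of \eqref{eq:clock} thus lie in the increasing union of those $\mathcal L_t$ for which $Y_t\le1$, so the integral is at most $1$. On the right, scaling gives
\[
\int_0^\infty\PP(Y_t\le1)\D t=\int_0^\infty\PP(tY_1\le1)\D t=\E[1/Y_1].
\]
Hence $\E[1/Y_1]\le\sqrt3$, and Jensen's inequality gives $\E[Y_1]\ge1/\sqrt3$.
\hfill\qed

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

Let $\mathbf e$ be an independent exponential time of rate $\frac12$, and put
\[
d(r):=\E\big[(N_{\mathbf e}(r)-1)_+\big],\qquad r>0.
\]
Take expectations in Lemma \ref{lem:lifted}(ii) at time $\mathbf e$ and divide by $\E[\mathbf e]=2$. Scaling, rotational invariance, and Theorem \ref{thm:cover}(ii) give
\begin{equation}\label{eq:defect}
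\frac1{\sqrt3}\le\E[Y_1]\le A+\pi\int_0^\infty r\,d(r)\D r.
\end{equation}
We must show that the last term is less than $0.037$.

\begin{lemma}\label{lem:multiple}
Let $q$ be as in \eqref{eq:q} and put $u(r):=\frac2{\pi^2}E_1(2r)$. Then:
\begin{enumerate}[label=(\roman*)]
\item $d(r)\le q(r)u(r)/(1-u(r))$ whenever $u(r)<1$;
\item $d(r)\le\frac14\sqrt{\pi/r}$ for every $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b>r$ and let $\mathcal I:=[\log r,\log b]$. The process $\ell$ killed at time $\mathbf e$ is a transient symmetric diffusion. Its probability of hitting the compact set $\mathcal I$ is therefore the $\tilde g$-potential of a finite measure on $\mathcal I$, the equilibrium measure; see \cite[Chapter VI, Section 4]{BG}. Let $\nu$ be the image of this measure on $[r,b]$, and put
\[
h(w):=\int g(w,y)\,\nu(\mathrm dy).
\]
By \eqref{eq:sheets}, if $W$ starts at $w\ne0$, then $h(w)$ is the expected number of translates $\mathcal I+2\pi ik$ that $\ell$ hits before time $\mathbf e$. The same holds for $w=0$, as one sees by stopping the local martingale $e^{-t/2}h(W_t)$ on the circle of radius $r/2$. Note that $h(0)=\frac1\pi\int K_0\D\nu$ is finite.

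A hitting probability is at most $1$, so Lemma \ref{lem:product} gives, for $x>0$,
\[
h(x)\le1+\frac2{\pi^3}K_0(x)\int K_0\D\nu=1+\frac2{\pi^2}K_0(x)\,h(0).
\]
No translate of $\mathcal I$ is hit before $T_r$. The strong Markov property, \eqref{eq:q}, and Lemma \ref{lem:E1} now yield
\[
h(0)=\E\big[e^{-T_r/2}h(X_r)\big]\le q(r)+u(r)h(0).
\]
If $u(r)<1$, we solve for $h(0)$ and let $b\to\infty$ to get $\E[N_{\mathbf e}(r)]\le q(r)/(1-u(r))$. Subtracting $\PP(N_{\mathbf e}(r)\ge1)=q(r)$ proves (i).

For (ii), note that $W$ must hit $(-\infty,0]$ between visits of $\ell$ to two different lifts of $[r,\infty)$. By \eqref{eq:q}, Brownian motion started on either of these two rays hits the other before time $\mathbf e$ with probability at most $q=q(r)$. Hence $\PP(N_{\mathbf e}(r)\ge j+1)\le q^{2j+1}$, and so $d(r)\le q/(1-q^2)$. Since $\erfc$ is log-concave, $q\le\exp(-2\sqrt{r/\pi})$. Therefore
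\[
d(r)\le\frac1{2\sinh(2\sqrt{r/\pi})}\le\frac14\sqrt{\frac\pi r}.\qedhere
\]
\end{proof}

We use part (ii) for $r<0.01$, which gives
\begin{equation}\label{eq:num1}
\pi\int_0^{0.01}r\,d(r)\D r\le\frac{\pi^{3/2}}{6000}<0.00093.
\end{equation}
For $r\ge0.01$ we have $u(r)<0.68$, since $E_1(0.02)<3.355$. There we write part (i) as
\[
d\le qu+\beta u^2,\qquad\text{where }\beta:=\frac q{1-u}.
\]

The term $qu$ can be integrated exactly. We have $q(r)=\int_r^\infty(\pi s)^{-1/2}e^{-s}\D s$ and
\[
\int_0^s rE_1(2r)\D r=\frac{s^2}2\int_2^\infty e^{-st}\frac{\mathrm dt}t+\frac{1-(1+2s)e^{-2s}}8.
\]
By Tonelli's theorem,
\begin{align}
\pi\int_0^\infty r\,q(r)u(r)\D r&=\frac2\pi\left(\frac38\int_2^\infty\frac{\mathrm dt}{t(1+t)^{5/2}}+\frac{1-3^{-1/2}-3^{-3/2}}8\right)\nonumber\\
&=\frac2\pi\left(\frac18+\frac38\log(2+\sqrt3)-\frac1{\sqrt3}\right)<0.02643.\label{eq:num2}
\end{align}

For the other term, note that $\beta$ is decreasing on $[0.01,\infty)$. The values $q(0.01)<0.888$, $q(0.1)<0.655$, and $E_1(0.2)<1.223$ give $\beta(0.01)<2.8$ and $\beta(0.1)<0.88$. Integration by parts gives
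\[
\int_0^\infty rE_1(2r)^2\D r=\frac{2\log2-1}8<0.0483.
\]
For $r\le0.1$ we have $E_1(2r)\le E_1(0.2)+\log(0.1/r)$, and so
\[
\int_0^{0.1}rE_1(2r)^2\D r\le0.005\,\big(1.223^2+1.223+0.5\big)<0.0161.
\]
It follows that
\begin{equation}\label{eq:num3}
\pi\int_{0.01}^\infty r\,\beta(r)u(r)^2\D r\le\frac4{\pi^3}\big(0.88\times0.0483+1.92\times0.0161\big)<0.00948.
\end{equation}
The bounds \eqref{eq:num1}, \eqref{eq:num2}, and \eqref{eq:num3} add up to $0.03684$. By \eqref{eq:defect}, we conclude that $A>1/\sqrt3-0.037>0.54$.
\hfill\qed

\subsection{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:upper}

By \cite[Theorem 4]{KPS}, the expected area at time $1$ of the part of the sight hull outside the topological hull is
\[
\delta:=\frac{3\pi}8-\frac12-A.
\]
Lemma \ref{lem:loop} gives $\{\sigma_0\le t\}\subset S_t$ under $\PP_x$ for $x\neq0$. By translation invariance and scaling,
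\begin{equation}\label{eq:linear}
\int_\C\PP_x(S_t,\ \sigma_0>t)\D x=\delta t.
\end{equation}
We bound $\delta$ from below by restricting \eqref{eq:linear} to paths that stay in the unit disk. Put
\[
Q(t):=\int_{\mathbb D}\PP_x(S_t,\ \sigma_0>t,\ t<\tau_{\mathbb D})\D x.
\]

The expected exit time from $\mathbb D$ is at most $\frac12$ from any starting point. By the strong Markov property at $\sigma_0$ and Theorem \ref{thm:green},
\begin{align*}
\int_0^\infty\!\!\int_{\mathbb D}\PP_x(\sigma_0\le t<\tau_{\mathbb D})\D x\D t
&\le\frac12\int_{\mathbb D}\PP_x(\sigma_0<\tau_{\mathbb D})\D x\\
&\le\frac1{2\sqrt3}\int_{\mathbb D}G_{\mathbb D}(x,0)\D x=\frac1{4\sqrt3}<0.14434.
\end{align*}
Subtracting this from the bound in Lemma \ref{lem:sight} gives
\begin{equation}\label{eq:mass}
\int_0^\infty Q(t)\D t>0.00882.
\end{equation}

On the other hand, $Q(t)\le\delta t$ by \eqref{eq:linear}, so $\int_0^2Q(t)\D t\le2\delta$. For larger times we use $Q(t)\le\int_{\mathbb D}\PP_x(t<\tau_{\mathbb D})\D x$. By the spectral theorem, the right-hand side has the form $\sum_nc_ne^{-\lambda_nt}$ with $c_n\ge0$ and $\lambda_n\ge j^2/2$. Here $j$ is the first positive zero of the Bessel function $J_0$, and $j^2>5.783$. The integral of this sum over $(0,\infty)$ is $\frac\pi4$. Hence
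\[
\int_2^\infty Q(t)\D t\le\frac\pi4e^{-j^2}<0.00242.
\]
Comparing with \eqref{eq:mass}, we obtain $\delta>0.0032$. Therefore $A<0.6781-0.0032<0.675$.
\hfill\qed

\section{Future directions}\label{sec:open}

The following questions are left open.

\begin{enumerate}
\item \textbf{The exact value of $A$}\\
The identity \eqref{eq:clock} compares swallowed area with elapsed time against weights that depend on the hull. Computing $A$ or $\E[Y_1]$ calls for a weight that depends on the duration of the path, which \eqref{eq:clock} does not cover.

\item \textbf{Is $A\ge1/\sqrt3$?}\\
Theorem \ref{thm:cover} proves this inequality for the lifted hull, and we conjecture that it holds in the plane. The loss of $0.037$ comes from Lemma \ref{lem:lifted}(ii). That estimate counts a sheet as soon as a ray on it is hit, and it ignores points of the planar hull that have no logarithm in the lifted hull.

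\item \textbf{Fluctuations of the area}\\
Since $\E[Y_1]\ge\E[Y_1]\,\E[1/Y_1]/\sqrt3$, any lower bound on $\E[Y_1]\,\E[1/Y_1]$ greater than $1$ improves Theorem \ref{thm:main}. The value $\frac{3\pi}{16}$ exceeds $1/\sqrt3$ by only about $2\%$, so such a bound together with progress on the previous question might rule it out.
\end{enumerate}

\end{document}
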